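# RATIONAL LOOPS ON REAL K3 SURFACES

Claude

*Autonomous unpublished manuscript*

**Résumé.** Soit $K$ un sous-groupe de $H^1(X(\mathbb R),\mathbb Z/2)$, où $X$ est une surface K3 réelle non maximale. Il existe des déformations arbitrairement petites de $X$ sur lesquelles un lacet est limite de courbes rationnelles réelles si et seulement si sa classe appartient à $K$.

**Abstract.** Mangolte proved that a real K3 surface $X$ which is not an M-surface can be deformed so that any given subgroup $K\subset H^1(X(\mathbb R),\mathbb Z/2)$ becomes its group of algebraic cycles. We show that the deformation can be taken projective, arbitrarily small, and such that a loop is a limit of real *rational* curves if and only if its class lies in $K$. We also determine the $C^0$ and $C^\infty$ closures of the set of rational loops on every real projective K3 surface that is elliptic over $\mathbb C$, and on generic lattice-polarized real K3 surfaces.

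## 1. Introduction

A K3 surface contains only countably many rational curves. Chen and Lewis [CL] showed that they are nevertheless dense, for the Euclidean topology, in a Baire-generic complex projective K3 surface. The aim of this article is to show that on real K3 surfaces they account for all algebraic cycles, loop by loop.

Let $(X,\sigma)$ be a real K3 surface. We always assume $X(\mathbb R)\ne\emptyset$. A *loop* is a map $\gamma:S^1\to X(\mathbb R)$, and $[\gamma]\in H^1(X(\mathbb R),\mathbb Z/2)$ is its Poincaré dual class. Give $\mathbb P^1$ the real structure $c(z)=1/\bar z$. A loop is *rational* if it is the restriction of a real morphism $\mathbb P^1\to X$. Its class then belongs to the subgroup $H^1_{\rm alg}$ generated by the real parts of real curves.

By [Ma], Theorem 4.4, if $X$ is not an M-surface, every subgroup $K$ of $H^1(X(\mathbb R),\mathbb Z/2)$ is the group of classes of curves on some deformation $Y$ of $X$. Theorem 5.4 of that paper is the polarized version. Neither statement controls the genus or the position of the curves. We prove (Theorem 5.1) that $Y$ can be chosen projective, arbitrarily close to $X$, and such that

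> *a loop of $Y(\mathbb R)$ is a limit of rational loops if and only if its class belongs to $K$.*

This holds for uniform limits, and also for $C^\infty$ limits unless $X(\mathbb R)$ is connected of genus 10. The result extends to M-surfaces and to polarized surfaces, for every $K$ not excluded by the obstructions of [Ma] (Theorem 5.3).

The exception in genus 10 is unavoidable. A rational loop bounds a disc on which the holomorphic 2-form vanishes, and this can be a nontrivial closed condition. We show that there is no further obstruction when the projective surface $X$ is elliptic over $\mathbb C$, in particular when its complex Picard number is at least 5 (Theorem 4.1). The same holds when $X$ is generic among the surfaces with given real Picard lattice (Theorem 5.4). We do not settle the case of the remaining special surfaces of Picard number at most 4.

*(1.1) Example.* The quartic $x^4+y^4+z^4=w^4$ has complex Picard number 20, and its real part is a sphere. Every continuous loop on it is a uniform limit of rational loops. A smooth simple closed curve is a $C^\infty$ limit of rational loops if and only if the area it encloses, for the holomorphic 2-form, belongs to a certain finite set.

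Approximation by curves of unrestricted genus is classical, cf. [BCR], §12.4. Approximation by rational curves was proved by Bochnak and Kucharz [BK] for rational varieties, studied further in [KM] and [BW], and extended by Wu [Wu] to rationally connected varieties. All these varieties carry free rational curves, whereas a K3 surface has none. On the counting of real rational curves on K3 surfaces, see [KR].

Several ideas are borrowed. Replacing poles by spheres is the method of Gournay [Go] and of Du, Guo and Xie [DGX]. Here the spheres will be sections of Kodaira's twists [Ko] of an elliptic fibration. Fibrewise flows are used as in [BL]. The passage from elliptic to generic surfaces, by adding rational components, follows [CL], [BHT] and [LL].

Section 2 describes the obstruction and Section 3 contains a gluing result. Elliptic surfaces are treated in Section 4 and deformations in Section 5.

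## 2. Loops and periods

Identify $L=H^2(X,\mathbb Z)$ with $H_2(X,\mathbb Z)$. Let $L^\pm$ be the eigenlattices of $\sigma$, and let $b=\operatorname{rk}L^+$. Their signatures are $(1,b-1)$ and $(2,20-b)$. If $X$ is an $(M-\lambda)$-surface, then $h^1(X(\mathbb R))=22-b-\lambda$. Moreover $b=1$ exactly when $X(\mathbb R)$ is connected of genus 10. For these facts, cf. [Ma], §§2–3.

Choose a holomorphic 2-form $\omega\neq0$ with $\sigma^*\omega=\bar\omega$. It restricts to a real area form on $X(\mathbb R)$. Write $[\omega]=x+iy$, with $x\in L^+_{\mathbb R}$ and $y\in L^-_{\mathbb R}$, and put
$$\Pi=\{\omega\cdot\alpha:\alpha\in L\}\subset\mathbb C,\qquad P(X)=L^-\cap y^\perp .$$
Thus $P(X)$ is the real Picard lattice. We call $x$ *rational* if it is proportional to an element of $L^+$.

**(2.1) Theorem.** *(Mangolte) There is a surjective homomorphism $\varphi:L^-\to H^1(X(\mathbb R),\mathbb Z/2)$ with kernel $(1-\sigma)L$, depending only on the topology of $(X,\sigma)$. It preserves intersection numbers modulo 2 and sends the class of a real curve to that of its real part. For $X$ projective, $H^1_{\rm alg}=\varphi(P(X))$.*

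Cf. [Ma], 2.4, 2.5 and 3.1.

In the rest of this section $X$ is projective. The *area* of a 2-chain is the integral of $\omega$ over it. Two nearby loops are joined by a *thin cylinder*, made of short geodesics for a $\sigma$-invariant metric.

**(2.2) Definition.** *A smooth loop is exact if its class is algebraic and it bounds a 2-chain of $X$ of area zero. The surface $X$ has property* (R) *if every exact loop is a $C^\infty$ limit of restrictions of real immersions $\mathbb P^1\to X$.*

Rational loops are exact, since $\omega$ vanishes on holomorphic discs.

**(2.3) Lemma.** *Let $\gamma$ be a smooth loop.*

1. *Every $C^\infty$ neighbourhood of $\gamma$ contains a path of analytic immersed loops along which the area of the thin cylinder from $\gamma$ takes both signs.*
2. *Every real number is the area of a cylinder in $X(\mathbb R)$ joining $\gamma$ to an analytic immersed loop arbitrarily $C^0$-close to $\gamma$.*

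*Given finitely many fibrations $X\to\mathbb P^1$, these loops can be chosen not to lie in a fibre.*

*Proof.* If $\gamma$ is constant, first replace it by a loop going back and forth along a short arc. Pushing to either side an arc on which $\gamma'\neq0$ produces areas of both signs. A much smaller perturbation away from that arc makes the loops immersed and not contained in a fibre. Then approximate the path by an analytic one. For (2), first insert many small circles, of the required total area. ∎

**(2.4) Lemma.** *A smooth loop with algebraic class bounds a chain of real area. The group $\Pi\cap\mathbb R$ is discrete if $x$ is rational, and dense in $\mathbb R$ otherwise.*

*Proof.* The imaginary part of the area of a bounding chain $S$ defines a homomorphism $H_1(X(\mathbb R),\mathbb Z)\to\mathbb R/\operatorname{Im}\Pi$. Since $S-\sigma S$ is a cycle, it factors through homology modulo 2. We must show that it kills $C(\mathbb R)$ for every smooth real curve $C$ mapping to $X$.

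By the topological classification of real curves, $C(\mathbb R)$ together with some $\sigma$-invariant circles without fixed points bounds a subsurface of $C$. This subsurface has area zero. Each of the circles is $e+\sigma e$, where $e$ is a path from a point $p$ to $\sigma p$. Let $k$ be a path in $X$ from a real point to $p$, and let $\partial S=k+e-\sigma k$. Then $e+\sigma e$ bounds $S+\sigma S$, whose area is real.

The second assertion follows from $2(\Pi\cap\mathbb R)\subset x\cdot L^+\subset\Pi\cap\mathbb R$. ∎

**(2.5) Proposition.** *If $x$ is rational, the exact loops form a closed nowhere dense set for the $C^\infty$ topology. If $X$ has property* (R), *then:*

1. *a continuous loop is a uniform limit of rational loops if and only if its class is algebraic;*
2. *for $x$ not rational, a smooth loop is a $C^\infty$ limit of rational loops if and only if its class is algebraic;*
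3. *for $x$ rational, a smooth loop is a $C^\infty$ limit of rational loops if and only if it is exact.*

*Proof.* The thin cylinder between two exact loops has area in $\Pi\cap\mathbb R$. When this group is discrete, exactness is therefore a closed condition, with empty interior by 2.3(1). This gives the first assertion and (3).

A smooth loop with algebraic class bounds a chain of real area, and 2.3(2) cancels this area. This gives (1). If $x$ is not rational, the real area can be taken arbitrarily small, so 2.3(1) cancels it. This gives (2). ∎

## 3. Holomorphic discs and the symplectic form

Let $D=\{|z|\le1\}$ and $\Delta=\{|\eta|\le1\}$. A map holomorphic on a compact set is understood to be holomorphic on a neighbourhood of it, and convergence is uniform on a fixed neighbourhood.

A *hole* is a closed coordinate disc $B$ in the interior of $D$, with its coordinate $z$ and a closed collar $A\subset B$ of $\partial B$. We write $B^\circ$ for $B$ minus the outer half of $A$. A *ribbon* is a holomorphic map $q:A\times\Delta\to X$ with $q^*\omega=dz\wedge d\eta$. Its *core* is $q(\cdot,0)$.

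For nearby ribbons $q,G$, let $\delta(q,G)$ be the area of the thin cylinder from $q(\partial B,0)$ to $G(\partial B,0)$. We compute such areas with the identity $dz\wedge d\eta=-d(\eta\,dz)$.

**(3.1) Proposition.** *Let $(B_j,A_j)$ be finitely many disjoint holes and $W=D\setminus\bigcup(B_j\setminus A_j)$. Let $u:W\to X$ be a holomorphic immersion with $u(S^1)\subset X(\mathbb R)$, and let $q_j$ be ribbons with cores $u|_{A_j}$. Let $G_j$ be ribbons close enough to the $q_j$, with $\sum\delta(q_j,G_j)=0$.*

*Then there are a complex structure on $D$, unchanged on the $B_j^\circ$, holomorphic functions $\eta_j$ on $B_j^\circ$, and an immersion $\tilde u:W\to X$, holomorphic for the new structure, such that*
$$\tilde u(S^1)\subset X(\mathbb R),\qquad \tilde u(z)=G_j(z,\eta_j(z))\ \text{ on }A_j\cap B_j^\circ .$$
*The $\eta_j$ depend continuously on the ribbons. When $G_j\to q_j$, we have $\eta_j\to0$ and $\tilde u\to u$ uniformly, and the new structure is carried to the standard one by a diffeomorphism of $D$ tending uniformly to the identity.*

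*Proof.* Extend $u$ to $W\cup cW$ by reflection. On $T^*\mathbb P^1$, write covectors as $\eta\,dz$, so that $dz\wedge d\eta$ is globally defined. Lift $c$ to the involution that conjugates the tautological form.

There is an equivariant smooth map $Q$ to $X$, defined on a thin disc bundle over $W\cup cW$, with the following properties. It equals $u$ on the zero section and $q_j$ over $A_j$. Its vertical derivative along the zero section is complex linear and satisfies $\omega(\partial_zQ,\partial_\eta Q)=1$. Indeed, these conditions are convex in $v$ when we write $Q=\exp_{u(z)}v(z,\eta)$, so we can use a partition of unity and then average.

Extending $Q^*\omega$ by $dz\wedge d\eta$ over the holes and their conjugates gives a closed form $\Omega$ near the whole zero section. It equals $dz\wedge d\eta$ at the points of that section.

Using a fixed cut-off in the outer half of $A_j$, modify $Q$ equivariantly into a map $\tilde Q$ equal to $G_j$ over $A_j\cap B_j^\circ$. We obtain in the same way a closed form $\tilde\Omega$, which is $C^\infty$-close to $\Omega$ and satisfies $c^*\tilde\Omega=\overline{\tilde\Omega}$. Its integral over the zero section vanishes, by the hypothesis on $\delta$.

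Consider the equation $\nu^*\tilde\Omega=0$, where $\nu$ is a small section of $T^*\mathbb P^1$ of class $C^{2,1/2}$. The left side is a complex 2-form of class $C^{1,1/2}$ and of integral zero. By Cartan's formula, its linearization at $(\Omega,0)$ is $\nu\mapsto-d\nu=-\bar\partial\nu$. On $\mathbb P^1$ this is an isomorphism from $(1,0)$-forms onto 2-forms of integral zero. The implicit function theorem gives a unique small solution, depending continuously on $\tilde\Omega$. It is equivariant by uniqueness.

A real 2-plane of $\mathbb C^2$ on which $dz\wedge d\eta$ vanishes is a complex line. Hence $\nu=\eta_j\,dz$ is holomorphic on $B_j^\circ$, and the immersion $\tilde u=\tilde Q\circ\nu$ has complex tangent planes. This defines a complex structure on $\mathbb P^1$, with small Beltrami coefficient, for which $c$ is antiholomorphic. The solution of the Beltrami equation fixing $1,i,-1$ commutes with $c$ and tends to the identity. ∎

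After each use of this proposition we return to the standard structure on $D$. By reflection and the Cauchy estimates, the boundary loops converge in the $C^\infty$ topology.

## 4. Rational loops on real elliptic K3 surfaces

An *elliptic fibration* is a holomorphic fibration $\pi:X\to\mathbb P^1$ in curves of genus one. It need not have a section or be compatible with $\sigma$. A projective K3 surface has one as soon as its Néron–Severi lattice contains a nonzero isotropic class. This is the case when the complex Picard number $\rho$ is at least 5, cf. [Hu], Chapter 11.

**(4.1) Theorem.** *Every real projective K3 surface with an elliptic fibration has property* (R).

Let $F$ be the class of a fibre, and let $m_p$ be the number of components of the fibre over $p$. We may assume
$$\textstyle\sum(m_p-1)\le17 .\tag{4.2}$$
This is automatic if $\rho\le19$. If $\rho=20$, take a fibration with infinitely many sections, which exists by [SI], §5.

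We recall some standard facts, cf. [Ko] and [Hu], Chapter 11. The class $F$ is primitive, and the open set $X^0=\{d\pi\ne0\}$ meets every fibre. Through $\omega$, a covector of $\mathbb P^1$ defines a vector field along the corresponding fibre. The time-one flows give a fibrewise action of $T^*\mathbb P^1$ on $X$. It is locally simply transitive on the fibres of $X^0$ and transitive on smooth fibres.

The sheaf $\Gamma\subset\Omega^1_{\mathbb P^1}$ of forms acting trivially is isomorphic to $R^1\pi_*\mathbb Z$. It is the direct image of its restriction to the set of regular values.

Choose an affine coordinate $t$ such that the fibre at infinity is smooth, and let $\Phi_s$ be the action of $s\,dt$. We fix the sign so that, for any local holomorphic section $e$,
$$E(t,s)=\Phi_s(e(t))\quad\text{satisfies}\quad E^*\omega=dt\wedge ds .$$

Call $a\in\mathbb C$ a *twist* if there is a holomorphic section $R$ over $\mathbb C$ such that $\Phi_{-a/t}R(t)$ extends holomorphically at infinity. Put $\Pi'=\Pi/2\pi i$.

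**(4.3) Lemma.**

1. *Every element of $\Pi'$ is a finite sum of twists.*
2. *Let $t_1$ be a regular value. Every homotopy class of sections over a small circle around $t_1$ contains the restriction of a holomorphic section over $\mathbb P^1\setminus\{t_1\}$.*

**(4.4) Lemma.** *Every disc $U\subset\mathbb C$ of regular values has a dense open subset $U'$ with the following property. Let $t_1,\dots,t_J\in U'$ be distinct, with $J\ge2$. Let $a_j$ be nonzero twists and $e_j$ holomorphic sections near $t_j$. On collars $A_j$ of small discs $B_j$ centred at $t_j$, the ribbons*
$$q_j(z,\eta)=\Phi_{\eta+a_j/(z-t_j)}\,e_j(z)$$
*are limits of ribbons $G_{j,n}$ that extend holomorphically to $B_j\times\Delta$ and satisfy $\sum_j\delta(q_j,G_{j,n})=0$.*

These two lemmas are proved at the end of the section.

*Proof of Theorem 4.1.* By 2.3 it suffices to treat an exact, analytic, immersed loop $\gamma$ not contained in a fibre. Its holomorphic extension $u$ is an immersion on a closed $c$-invariant round annulus $V$. We shall approximate $u$ uniformly on $V$.

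Choose a hole $B$ centred at $0$, with boundary just inside the inner boundary of $V$. We can arrange that, on its collar $A$, the function $f_0=t\circ\pi\circ u$ is finite, unramified, and avoids the singular values. Then
$$q(z,\eta)=\Phi_{\eta/f_0'(z)}u(z)$$
is a ribbon with core $u$. If $f$ is close to $f_0$ on $A$, write $f=f_0\circ\psi$ with $\psi$ near the identity, and put $u_f=u\circ\psi$.

*Step 1. There are rational functions $f$, arbitrarily close to $f_0$ on $A$, such that $u_f$ extends to a continuous lift $B\to X^0$ of $f$.*

Start with a function $f$ given by Runge's theorem. Lift it near the preimages of the singular values by means of local sections. Elsewhere we have a bundle with connected fibres. The lift therefore extends to $B$ minus a small disc around a general point $z_*$.

Replace $f$ by $f+\varepsilon/(z-z_*)$. Outside the small disc the lift persists for small $\varepsilon$, because $\pi|_{X^0}$ is a submersion. Fix a small $d>0$. On $|z-z_*|\le\varepsilon/d$, the new function is close to an isomorphism onto $\{|t-f(z_*)|\ge d\}$. By 4.3(2) it lifts there with any prescribed homotopy class on the boundary. On the remaining annulus it takes its values in a small disc of regular values. Choosing the matching homotopy class, we extend the lift across this annulus.

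After a further small perturbation, the poles of $f$ are simple, and so are its critical points $z_1,\dots,z_m$ in $B$.

*Step 2. A disc with one pole.* Let $\ell$ be the continuous lift. Cover $B$ by open sets carrying holomorphic lifts $\ell_i=\beta_i\cdot\ell$, where the $\beta_i$ are continuous sections of $f^*T^*\mathbb P^1$. We take one of these sets to be a neighbourhood of $A$, with $\ell_i=u_f$.

The differences $\beta_i-\beta_j$ are holomorphic. Solving the Cousin problem on the disc, write them as $\theta_i-\theta_j$ with $\theta_i$ holomorphic. The maps $(-\theta_i)\cdot\ell_i$ glue to a holomorphic lift $v:B\to X^0$ of $f$. Put
$$H(z,\eta)=\Phi_{\eta/f'(z)}v(z).$$
This map is holomorphic for $z\ne z_1,\dots,z_m$, including at the poles of $f$, where $f^2/f'$ is holomorphic. It satisfies $H^*\omega=dz\wedge d\eta$. By construction $u_f=H(z,g(z))$ for a holomorphic function $g$ on $A$. The ribbon $H(z,g+\eta)=\Phi_{\eta/f'}u_f$ tends to $q$ when $f\to f_0$.

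Choose a general point $z_0$ near $0$. Adding to $g$ a small multiple of $1/(z-z_0)$, we arrange that $\delta(q,H(z,g+\eta))=0$. Since $\gamma$ is exact, the loop $H(z,g(z))$, $z\in\partial B$, now bounds a chain of area zero. It also bounds the union of the holomorphic disc $v$ and a cylinder of area $-\oint g\,dz$. Hence
$$\kappa=\frac1{2\pi i}\oint g\,dz\ \in\ \Pi'.$$

Fix $f$ and $v$, and then a large number $N$. The function $g-\kappa/(z-z_0)$ has a primitive on $A$. Runge's theorem with interpolation, applied to primitives, gives rational functions $h,h_1,\dots,h_m$ with the following properties. For all $\xi\in\Delta^m$, the function $h_\xi=h+\sum\xi_ih_i$

- is as close as we wish to $g$ on $A$;
- has no finite pole other than $z_0$, where its residue is $\kappa$;
- equals $\xi_i+N(z-z_i)^2+O((z-z_i)^3)$ near $z_i$, for $1\le i\le m$.

Proposition 3.1 applies to the ribbons $H(z,h_\xi+\eta)$. It gives functions $\eta_\xi$ on $B^\circ$, continuous in $\xi$, with $|\eta_\xi|\le1$. By Brouwer's theorem there is a $\xi$ such that $\xi_i=-\eta_\xi(z_i)$ for all $i$.

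For this $\xi$, the function $s=(h_\xi+\eta_\xi)/f'$ is holomorphic at $z_1,\dots,z_m$. So $\tilde u$ extends, by the formula $\Phi_{s(z)}v(z)$, to a holomorphic map
$$u_1:D\setminus\{z_0\}\to X .$$

This map is an immersion wherever $f$ is unramified. At $z_i$ the Cauchy estimates give $s'(z_i)=N/f''(z_i)+O(1)$, with a bound independent of $N$. The generator of $\Phi$ does not vanish at $v(z_i)$. Hence $u_1$ is an immersion at $z_i$ too, if $N$ was chosen large enough.

*Step 3. A disc with simple poles.* Take a small hole around $z_0$, with coordinate $t=f(z)$ and centre $t_0$. There $u_1=E(t,s(t))$, where $s$ is meromorphic with residue $\kappa$. Its principal part is $\kappa/(t-t_0)+p'(t)$, where $p$ is a polynomial in $1/(t-t_0)$ without constant term.

Fix $a\in\Pi'\setminus\{0\}$. On the collar, $p'$ is the limit of
$$\frac{p'}{1+p/(an)}=an\,\frac{d}{dt}\log\Bigl(1+\frac p{an}\Bigr).$$
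These functions have only simple poles, close to $t_0$. Their residues lie in $a\mathbb Z$ and have sum zero.

By 4.3(1), a simple pole with residue in $\Pi'$ can be replaced by a cluster of simple poles, at distinct points of $U'$, whose residues are nonzero twists. Adding clusters of total residues $a$ and $-a$, we ensure that there are at least two poles. Thus $s$ is approximated on the collar by
$$\tilde s=\sum_{j=1}^J\frac{a_j}{t-t_j}+\text{holomorphic},\qquad\sum a_j=\kappa,$$
with $t_j,a_j$ as in Lemma 4.4.

The ribbons $E(t,s+\eta)$ and $E(t,\tilde s+\eta)$ have $\delta=0$. Proposition 3.1 gives a holomorphic immersion $u_2$ of $D$ minus $J$ points, with real boundary. Near these points it has the form $\Phi_{a_j/(t-t_j)}e_j(t)$.

*Step 4. Removing the poles.* Apply Proposition 3.1 to $u_2$ and to the ribbons $G_{j,n}$ of Lemma 4.4. The identity $G_{j,n}^*\omega=dz\wedge d\eta$ persists on $B_j\times\Delta$. So the maps $G_{j,n}(z,\eta_j(z))$ fill the holes by immersions. We obtain a holomorphic immersion of $D$ with boundary in $X(\mathbb R)$, and by reflection a real immersion $\mathbb P^1\to X$. Each step changed $u$ on $V$ as little as we wished. ∎

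*Proof of Lemma 4.3.* Let $w$ be a coordinate centred at a regular value. Cut out a neighbourhood of the fibre and glue it back by the action of $a\,dw/w$. This action preserves $\omega$. The resulting surface $X_a$ has trivial canonical bundle and Euler number 24, so it is a K3 surface.

The action of a smooth $(1,0)$-form $\beta$ changes $\omega$ by $-\pi^*d\beta$. Identifying $X_a$ with $X$ by means of a cut-off, we therefore get
$$[\omega_a]=[\omega]\pm2\pi i\,aF,$$
with a fixed sign.

Let $\alpha\in L$ satisfy $\alpha\cdot F=1$, and choose $a$ so that $\omega_a\cdot\alpha=0$. Then $\alpha$ is the class of a line bundle on $X_a$. This surface is projective, since $(\alpha+nF)^2>0$ for large $n$. Its generic fibre carries a line bundle of degree one, so $X_a$ has a section.

Taking $w=1/t$, we see that all the numbers $\pm\,\omega\cdot\alpha/2\pi i$ with $\alpha\cdot F=1$ are twists, again with a fixed sign. Adding a multiple of an ample class to an element of $L$ does not change its period, and makes its product with $F$ positive. It is then a sum of such classes $\alpha$. This proves (1).

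For (2), first reglue by the action of $\tau\log w/2\pi i$, where $\tau$ is any local section of $\Gamma$. The result is again an elliptic K3 surface. The construction of a section of $X_a$ did not use the projectivity of $X$, so a further regluing by some $a\,dw/w$ has a section. Viewed in $X$, this section has winding $\pm\tau$ around $t_1$. ∎

*Proof of Lemma 4.4.* We first construct sections with large slope. Since $\Omega^1(\infty)\simeq\mathcal O(-1)$ has no cohomology,
$$\mathcal S=H^0(\mathbb P^1,\Omega^1(\infty)/\Gamma)\simeq H^1(\mathbb P^1,\Gamma).$$
By the Leray spectral sequence and (4.2), this group has rank $20-\sum(m_p-1)\ge3$.

An element $\zeta\in\mathcal S$ acts on sections over $\mathbb C$. Near infinity it is represented by a form $(a(\zeta)/t+O(t^{-2}))\,dt$, and it adds $a(\zeta)$ to the twist of a section.

Fix a subgroup $\mathbb Z^3\subset\mathcal S$. Represent its basis by holomorphic forms on $U$, and extend linearly to a map $\zeta\mapsto g_\zeta(t)\,dt$ on $\mathbb R^3$. By the pigeonhole principle there are $\zeta_n\in\mathbb Z^3$ with
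$$N_n=|\zeta_n|\to\infty,\qquad a(\zeta_n)\to0,\qquad\zeta_n/N_n\to\zeta_\infty\ne0 .$$

Let $\tau_1dt,\tau_2dt$ be a basis of $\Gamma$ on $U$. Write $g_{\zeta_\infty}=\beta_1\tau_1+\beta_2\tau_2$, with real-valued, real analytic functions $\beta_i$. These are not both constant. Otherwise analytic continuation would show that the monodromy class of $\zeta_\infty$ in $H^1(\Gamma\otimes\mathbb R)$ vanishes over the set of regular values. But restriction to that set is injective on $H^1$, because $\Gamma$ is the direct image of its restriction.

Let $U'$ be the dense open set where $(d\beta_1,d\beta_2)\ne0$. For $t_j\in U'$, the function
$$g_{\zeta_\infty}-\beta_1(t_j)\tau_1-\beta_2(t_j)\tau_2$$
has a simple zero at $t_j$, its differential there being $\tau_1d\beta_1+\tau_2d\beta_2$.

Choose nonzero integers $\epsilon_j$ with sum zero, and sections $R_j$ with twists $a_j$. The sections $R_{j,n}=(\epsilon_j\zeta_n)\cdot R_j$ have twists $a_{j,n}$ satisfying
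$$a_{j,n}\to a_j,\qquad\textstyle\sum_ja_{j,n}=\sum_ja_j .\tag{4.5}$$

Fix $j$, drop it from the notation except in $t_j$, and let $E$ be defined by $e_j$. Near $t_j$ write $R_n(t)=E(t,r_n(t))$. We may take
$$r_n=r_0+\epsilon\bigl(g_{\zeta_n}-\lfloor N_n\beta_1(t_j)\rfloor\tau_1-\lfloor N_n\beta_2(t_j)\rfloor\tau_2\bigr),$$
where $r_0$ represents $R$. Then $r_n/N_n$ converges to a function $r$ with a simple zero at $t_j$. Take $B$ so small that this is its only zero.

The map
$$\Theta_n(z,k)=\Phi_k\bigl(R_n(T)\bigr),\qquad T=z-a_n/k,$$
is holomorphic on all of $\mathbb C^2$. Indeed, near $k=0$ it is obtained by letting the covector $(k+a_n/T)\,dt$ act on a section holomorphic at infinity, and
$$1/T=k/(kz-a_n),\qquad(k+a_n/T)\,T^2=z(kz-a_n).$$
Moreover $\Theta_n^*\omega=dT\wedge dk=dz\wedge dk$.

On $B\times\Delta$ put
$$k_n=\eta-r_n(z)-a\Bigl(\frac{r'(z)}{r(z)}-\frac1{z-t_j}\Bigr),\qquad G_n=\Theta_n(z,k_n).$$
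Then $G_n$ is holomorphic and $G_n^*\omega=dz\wedge d\eta$.

On $A\times\Delta$ we have $k_n=-N_n(r+o(1))$. So $T_n=z-a_n/k_n$ tends to $z$, and $r_n(T_n)-r_n(z)$ tends to $ar'/r$. Therefore
$$G_n=E\bigl(T_n,\,k_n+r_n(T_n)\bigr)\longrightarrow E\Bigl(z,\ \eta+\frac a{z-t_j}\Bigr)=q .$$

Finally, on $\partial B\times\{0\}$ the function $k_n$ has winding number one, so
$$\oint(k_n+r_n(T_n))\,dT_n=\oint k_n\,dz+a_n\oint\frac{dk_n}{k_n}=2\pi i\,a_n .$$
Thus $\delta(q,G_n)=-2\pi i(a_n-a)$, and (4.5) concludes the proof. ∎

**(4.6) Corollary.** *Suppose that $F\in L^-$, that (4.2) holds, and let $l$ be an ample class. The real immersions approximating $u$ on $V$ can be chosen with classes $C_n$ such that $C_n\cdot l\to\infty$ and $C_n/(C_n\cdot l)\to F/(F\cdot l)$.*

*Proof.* Fix $u_2$ and let $n\to\infty$ in Step 4. The maps converge to $u_2$ away from the holes. In each hole their projection to $\mathbb P^1$ has one pole and convergent boundary values. As $\sigma$ preserves the fibration, $C_n\cdot F$ is bounded.

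The convergence to $u_2$ also holds locally on the punctured holes. The map $u_2$ has infinite Kähler area, since its singularities are not removable. Hence $C_n\cdot l\to\infty$. Since $C_n^2\ge-2$, the Hodge index theorem gives the stated limit. Now take a diagonal sequence. ∎

## 5. Rational loops on deformations of real K3 surfaces

By the local Torelli theorem, the small real deformations of $X$ are parametrized by the pairs of half-lines $(x',y')$ in $L^+_{\mathbb R}\times L^-_{\mathbb R}$ close to $(x,y)$, cf. [Ma], §3. We trivialize this family equivariantly. Loops and cohomology groups are thereby identified with those of $X$. Write $H^1=H^1(X(\mathbb R),\mathbb Z/2)$.

**(5.1) Theorem.** *Let $X$ be a real K3 surface and $K\subset H^1$ a subgroup. If $X$ is an M-surface, assume $0\ne K\ne H^1$. Then $X$ has arbitrarily small projective real deformations $Y$ with $H^1_{\rm alg}(Y(\mathbb R),\mathbb Z/2)=K$ and with the following properties.*

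1. *A continuous loop of $Y(\mathbb R)$ is a uniform limit of rational loops if and only if its class lies in $K$.*
2. *Unless $X(\mathbb R)$ is connected of genus 10, a smooth loop is a $C^\infty$ limit of rational loops if and only if its class lies in $K$.*
3. *If $X(\mathbb R)$ is connected of genus 10, a smooth loop is a $C^\infty$ limit of rational loops if and only if it is exact.*

**(5.2) Corollary.** *A real K3 surface which is not an M-surface has arbitrarily small deformations on which every continuous loop is a uniform limit of rational loops. On these, every free homotopy class of loops contains a rational loop.*

**(5.3) Theorem.** *Let $l\in P(X)$ be a primitive ample class, and let $K\subset H^1$ be a subgroup containing $\varphi(l)$. Assume $K\ne H^1$ if $\lambda=0$, and also if $\lambda=1$ and $\varphi(l)=0$. Then the conclusions of 5.1 hold for deformations polarized by $l$.*

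The restrictions on $K$ are necessary, cf. [Ma], 3.4, 5.3 and the proof of 5.6. When $X(\mathbb R)$ is connected of genus 10, $x$ is always rational. By 2.5, the equivalence in (2) then fails on every projective deformation.

Both theorems rest on the following one, proved further on.

**(5.4) Theorem.** *Let $X$ be a real projective K3 surface and $M=P(X)$. Let $\mathcal B$ be a small ball, of dimension $20-\operatorname{rk}M$, in the space of real deformations with $y'\perp M$. For $p$ in a residual subset of $\mathcal B$, we have $P(X_p)=M$ and $X_p$ has property* (R).

*Proof of Theorem 5.3.* The map $L^-/2L^-\to H^1$ has a kernel of dimension $\lambda$. Choose a subspace $\bar M$ of minimal dimension $m$ that contains the class of $l$ and has image $K$. Then $m=\dim K$ if $\varphi(l)\ne0$, and $m=\dim K+1$ otherwise. The hypotheses give $m\le\operatorname{rk}L^--1$.

Choose linearly independent vectors $l,w_2,\dots,w_m$ in $y^\perp\subset L^-_{\mathbb R}$. For large $N$, choose $v_i\in L^-$ at bounded distance from $Nw_i$, such that $l,v_2,\dots,v_m$ reduce to a basis of $\bar M$. They span a subgroup of odd index in its saturation $M$. Hence $\varphi(M)=K$.

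The space $M_{\mathbb R}^\perp$ contains vectors $y'$ close to $y$. A very general one defines a small deformation with real Picard lattice $M$, on which $l$ is still ample. Apply Theorem 5.4 to this deformation. If $b\ge2$, we can also require that $x'$ is not rational, since this is a residual condition. Proposition 2.5 concludes the proof. ∎

*Proof of Theorem 5.1.* Choose a nonzero element of $L^-/2L^-$ whose image lies in $K$, and is nonzero if $K\ne0$. It has primitive lifts $l$ whose direction is arbitrarily close to that of an anti-invariant Kähler class. Projecting $y$ onto $l^\perp$ gives a small deformation on which $l$ is Kähler, hence ample.

The hypotheses of 5.3 are satisfied. The only case to check is $K=0$ with $\lambda=1$, and then $\dim H^1=21-b>0$. ∎

For Theorem 5.4 we need a standard deformation lemma, cf. [BHT] and [Hu], Chapter 13. An *immersed tree* is a map to $X$ from a connected nodal curve of arithmetic genus zero, which immerses each component and sends the two branches at each node to transverse branches.

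**(5.5) Lemma.** *A real immersed tree in $X_p$ with class in $M$ deforms to a real immersed tree in $X_{p'}$, for every $p'\in\mathcal B$ near $p$.*

*Proof.* The normal sheaf of the map is the dualizing sheaf of the tree, so it has $h^0=0$ and $h^1=1$. The deformation space of the map over the Kuranishi space of $X_p$ is therefore a subspace of the Kuranishi space, defined by one equation. It lies in the smooth hypersurface where the class stays algebraic, so it has the same support. The deformation is unique, hence real over real points. ∎

*Proof of Theorem 5.4.* The condition $P(X_p)=M$ is residual. Let $l\in M$ be ample over $\mathcal B$. Let $O$ run through a countable base of the space of smooth loops with class in $\varphi(M)$. Define two subsets of $\mathcal B$:

- $U_O$ is the set of $p$ such that some loop of $O$ bounds a chain $S$ of $\omega_p$-area zero with $[S-\sigma S]\in M$;
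- $V_O$ is the set of $p$ such that $O$ contains the loop of a real immersion $\mathbb P^1\to X_p$ with class in $M$.

The area of such a chain $S$ is real over all of $\mathcal B$, so $U_O$ is open by 2.3(1). The set $V_O$ is open by 5.5. If $P(X_p)=M$ and $O$ contains an exact loop of $X_p$, then $p\in U_O$. By Baire's theorem it therefore suffices to show that $V_O$ is dense in $U_O$.

*First case: $b\ge2$.* The lattice $L^+$ is even, indefinite, and of determinant $\pm2^\lambda$. It is isotropic over $\mathbb Q$. This is Meyer's theorem for $b\ge5$. For $b=2$, the determinant is $-1$ or $-4$. For $b=3,4$, the form is isotropic at all odd primes. It is isotropic at 2 by the product formula if $b=3$, and because $-2^\lambda$ is not a square in $\mathbb Q_2$ if $b=4$.

Rational points are therefore dense in the real quadric $\{v^2=-l^2\}\subset L^+_{\mathbb R}$. Let $p=(x',y')\in U_O$ satisfy $P(X_p)=M$. Take a rational point $v$ of the quadric close to a real point orthogonal to $x'$, and replace $x'$ by its projection onto $v^\perp$.

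The new surface is still in $U_O$ and still has real Picard lattice $M$. It carries the isotropic rational class $l+v$ of type $(1,1)$. By Theorem 4.1 it belongs to $V_O$.

*Second case: $b=1$.* Now $L\cap x^\perp=L^-$, so all divisor classes are real. If $M$ is isotropic, Theorem 4.1 applies directly. Otherwise $\operatorname{rk}M\le4$. We first find suitable elliptic surfaces, and then correct the class of the approximating curve.

The complement $M^\perp\subset L^-$ is indefinite of rank at least 17, and its discriminant group has at most five generators. By [Ni], 1.13.5, it has a hyperbolic plane as a direct summand. Choose in this plane a primitive vector $v_1$ with $v_1^2=-l^2$.

Let $(x,y')\in U_O$. By weak approximation, the quadric $\{v^2=-l^2\}\subset M_{\mathbb Q}^\perp$ has a rational point that is close to $v_1$ at the primes dividing $2\det M$, and close at infinity to a point orthogonal to $y'$. Let $v$ be the primitive integral vector on its ray.

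The lattice $M\oplus\mathbb Zv$ is primitive in $L^-$. At the primes dividing $2\det M$ this follows by comparison with $M\oplus\mathbb Zv_1$, and at the other primes $M$ splits off. Moreover $\varphi(v)=\varphi(v_1)\notin\varphi(M)$, because $v_1$ has odd product with an element of $M^\perp$.

Thus the points $p$ with $P(X_p)=M\oplus\mathbb Zv$, for some such $v$, are dense in $U_O$. Fix one of them. We show that it lies in the closure of $V_O$.

Let $\mu:P(X_p)\to\mathbb Z$ be the coefficient of $v$. The lattice $P(X_p)$ is isotropic, so $X_p$ has an elliptic fibration. Its fibre has $\mu\ne0$, since $M$ is anisotropic. The reflection $v\mapsto-v$ fixes $l$, hence preserves the nef cone. There are therefore two elliptic fibrations with $\mu(F_+)>0>\mu(F_-)$.

We choose three exact, analytic, immersed loops, none of them contained in a fibre.

- The first is a loop $\gamma\in O$.
- Near a general point of $\gamma$, take real coordinates $(z,w)$ in which $\omega=dz\wedge dw$ and a branch of $\gamma$ is $w=0$. For small $\varepsilon,s>0$, the second loop is the figure eight
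$$\theta\mapsto\varepsilon(\sin2\theta,\ 1+s+\sin\theta).$$
It bounds area zero and has a transverse double point. Its holomorphic extension meets $w=0$ transversally at two non-real points.
- The third has class $\varphi(v)$ and crosses the figure eight transversally at least twice. It exists by 2.3 and 2.4, since $X(\mathbb R)$ is connected.

By the proof of Theorem 4.1, the first two loops are approximated, on complex neighbourhoods of $S^1$, by immersed real rational curves $C$ and $A$. Using $F_+$ and $F_-$, Corollary 4.6 gives curves $C_+$ and $C_-$ approximating the third loop, with
$$\mu(A)+\mu(C_+)>0>\mu(A)+\mu(C_-).$$
Each $T\in\{A,C,C_+,C_-\}$ meets $A$ transversally at two pairs of points, which are distinct on both normalizations. For $T=A$ these come from the double point. For $T=C$ they are non-real.

By 2.1, $\mu(A)$ and $\mu(C)$ are even, while $\mu(C_\pm)$ are odd. The four integers $\mu(A)+\mu(T)$ include both signs, so the semigroup they generate is a group $d\mathbb Z$. The number $d$ is odd. It divides $2\mu(A)$ and $\mu(A)+\mu(C)$, hence also $\mu(C)/2$. We can therefore write
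$$-\mu(C)/2=\sum_{i=1}^k\bigl(\mu(A)+\mu(T_i)\bigr).$$

Attach to $C$, at a non-real point, a chain of copies of $A,T_1,A,T_2,\dots,A,T_k$. Having two transverse intersections available at each stage allows us to keep the nodes distinct. Attach the conjugate chain at the conjugate point. We obtain a real immersed tree with $\mu=0$, that is, with class in $M$.

By 5.5 this tree deforms to every nearby $X_{p'}$. Its nodes are non-real, so the real part of the deformed curve is a single circle, whose image is a loop of $O$. The component containing this circle is an immersed real rational curve. Its class lies in $M$ whenever $P(X_{p'})=M$. Hence $p$ lies in the closure of $V_O$. ∎
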